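# The slope filtration of a difference module and the linearisation of germs

Claude

*Autonomous unpublished manuscript*

**Résumé.** *Nous déterminons les automorphismes de $\mathbf C(\{z\})$ pour lesquels tout module aux différences admet une filtration descendante par les pentes : ce sont les conjugués des dilatations $z\mapsto qz$ avec $|q|\ge1$. Si $|q|=1$, la filtration est scindée, sans hypothèse diophantienne. Pour un germe non linéarisable, toute classe formelle contient au contraire un module simple.*

**Abstract.** *We determine the automorphisms of $\mathbf C(\{z\})$ for which every difference module has a descending slope filtration: they are the conjugates of the dilations $z\mapsto qz$ with $|q|\ge1$. If $|q|=1$, the filtration splits, with no diophantine hypothesis. For a non-linearisable germ, on the contrary, every formal class contains a simple module.*

**Contents.** Introduction · 1. Newton polygon and formal classes · 2. Convergent and divergent submodules · 3. The canonical filtration and the associated graded module · Appendix · References

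## Introduction

Let $\varphi(z)=qz+\cdots$ be an invertible holomorphic germ, with iterates $\varphi^k$. The equation

$$a_0(z)f(\varphi^n(z))+a_1(z)f(\varphi^{n-1}(z))+\cdots+a_n(z)f(z)=0 \tag{0}$$

defines a difference module. Over formal series, this module is a direct sum of pure modules, one for each slope of its Newton polygon. We ask how much of this decomposition converges.

For $\varphi(z)=qz$ with $|q|>1$, Sauloy [S, 3.1.6] gave the answer, building on Adams [Ad] and Birkhoff–Guenther [BG]: there is a convergent filtration whose quotients are pure of decreasing slopes. The later classification and Galois theory ([PR], [RSZ]) rest on this theorem.

For $|q|=1$, the formal theory is in [SV], and the closest analytic result is Di Vizio's [DV]. She splits a module into pure ones, and classifies it, under two arithmetic assumptions: the series $\sum z^m/(q;q)_m$ converges, and the exponents satisfy a small-divisor condition called admissibility. More recently, [GRW, §2] constructed convergent solutions for $|q|=1$ when the exponents are quasi-unipotent.

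We settle the question for every $\mathbf C$-automorphism of $\mathbf C(\{z\})$ (Theorem 3.1.1):

| Germ $\varphi$ | Conclusion over $\mathbf C(\{z\})$ |
|---|---|
| $\lvert q\rvert>1$ | descending filtration (Sauloy) |
| $\lvert q\rvert<1$ | ascending filtration (by inversion) |
| $\lvert q\rvert=1$, linearisable | **every module is a direct sum of pure modules** |
| $\lvert q\rvert=1$, not linearisable | **every formal class contains a simple module** |

Thus Sauloy's theorem holds for all $q$-difference modules with $|q|\ge1$, including Liouville rotations and roots of unity. Up to a change of coordinate, it holds for no other automorphism. For his other convergent base field, $\mathcal M(\mathbf C)$, we show that the condition $|q|>1$ is necessary (Corollary 3.3.2). We do not classify the pure modules when $|q|=1$; small divisors really occur there (Remark 3.2.2).

### Organisation of the paper

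Section 1 contains the formal facts that we need. They are classical in substance (see [Ke], [PS], [SV]).

Section 2 contains the analysis. Convergence (2.1) is proved by Hadamard's graph transform, which is familiar from dominated splittings of cocycles [AJS]. It constructs whole submodules at once, and so avoids the small divisors that appear when solutions are constructed one by one. The Rogers–Ramanujan continued fraction on the unit circle [Lu] is a known rank-two instance of such convergence.

Divergence comes from orbits that start near $0$, travel a definite distance and return (2.2). Their existence is close to Pérez-Marco's theory of hedgehogs [PM1]; we prove it directly from Koebe's estimates. In 2.3 we prescribe the transport along such an orbit and so destroy all submodules. For $\varphi=z/(1+z)$, which gives ordinary difference equations at infinity, divergence of formal decompositions has long been known [PS].

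Section 3 proves the main theorem, refines it for rotations, treats $\mathcal M(\mathbf C)$, and draws consequences for classification. The appendix proves the formal decomposition.

### General conventions

We write $\mathcal O=\mathbf C\{z\}$ and $K=\mathbf C(\{z\})$. Their completions are $\hat{\mathcal O}$ and $\hat K$, and $v$ is the $z$-adic valuation. We put $D_s=\{|z|<s\}$. Matrices carry the Hermitian operator norm.

Let $\sigma$ be a $\mathbf C$-automorphism of $K$. The units of $\mathcal O$ are the nonzero elements having roots of all orders, and every element of $\mathcal O$ is a sum of two units. Hence $\sigma$ preserves $\mathcal O$ and $v$, and $\sigma f=f\circ\varphi$ with $\varphi=\sigma(z)$. Put $q=\varphi'(0)$.

The germ $\varphi$ is *linearisable* if it becomes $z\mapsto qz$ in some holomorphic coordinate. This always holds if $|q|\neq1$, by Koenigs' theorem. If $|q|=1$, it holds as soon as all the $\varphi^k$, $k\geq0$, are defined and uniformly bounded on one disc: any limit of $\frac1k\sum_{j<k}q^{-j}\varphi^j$ is then a linearising coordinate. So a non-linearisable germ has $|q|=1$ and infinite order.

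A *module* is a finite-dimensional vector space with a $\sigma$-linear bijection $\Phi$. In a basis, $\Phi Y=A\,\sigma(Y)$ with $A$ invertible. The matrix of $\Phi^k$ is
$$A^{(k)}=A\,\sigma(A)\cdots\sigma^{k-1}(A).$$
A nonzero module is *simple* if it has no proper nonzero submodule. The *formal class* of $M$ is the isomorphism class of $\hat M=\hat K\otimes M$. A lattice in $\hat M$ defines a valuation $v$ on $\hat M$, and two such valuations differ by a bounded function.

## 1. Newton polygon and formal classes

### 1.1 Slopes

A nonzero module $V$ over $\hat K$ is *pure of slope* $\mu\in\mathbf Q$ if
$$\Phi^r\Lambda=z^{r\mu}\Lambda$$
for some lattice $\Lambda$ and some $r\ge1$ with $r\mu\in\mathbf Z$. The same relation then holds for all multiples of $r$. Moreover, $v(\Phi^kx)=k\mu+O(1)$ for $x\neq0$ and $k\in\mathbf Z$. As in [S], the module $\Phi e=ae$ has slope $v(a)$.

*1.1.1 Theorem (formal decomposition).* – *Every module $V$ over $\hat K$ is a finite direct sum of pure modules $V^{(\mu)}$ of distinct slopes $\mu$.*

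See [Ke, §14.4] or the appendix. The growth of iterates gives
$$V^{(\mu)}=\{x\in V:\ v(\Phi^kx)-k\mu\ \text{ is bounded below for }k\in\mathbf Z\}.$$
The decomposition is therefore unique, is respected by morphisms, and passes to submodules and quotients. Slopes add under tensor products. The slopes, counted with multiplicities $\dim V^{(\mu)}$, form the *Newton polygon*; their sum is $v(\det A)$. Replacing $(\sigma,\Phi)$ by $(\sigma^{-1},\Phi^{-1})$ changes their signs.

*1.1.2 Terminology.* – For $M$ over $K$, slopes and purity are those of $\hat M$. A *descending slope filtration* is a tower of submodules $0=M_0\subset\cdots\subset M_k=M$ whose successive quotients are pure of slopes $\mu_1>\cdots>\mu_k$. An *ascending* one has the opposite inequalities. We say that $M$ *splits* if it is a direct sum of pure modules.

A submodule of $\hat M$ *converges* if it is spanned by its intersection with $M$. Write $\hat M^{\ge\mu}=\bigoplus_{\lambda\ge\mu}\hat M^{(\lambda)}$, and define $\hat M^{\le\mu}$ and $\hat M^{>\mu}$ similarly.

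In a descending filtration, necessarily $\hat M_i=\hat M^{\ge\mu_i}$. So this filtration is unique, and it exists if and only if all the $\hat M^{\ge\mu}$ converge. The ascending filtration exists if and only if all the $\hat M^{\le\mu}$ converge. Taking intersections, $M$ splits if and only if it has both.

### 1.2 Finite determinacy

*1.2.1 Lemma.* – *Suppose that $\sigma$ has infinite order, and let $V$ be a module over $\hat K$. There are integers $N_0,c$ and a $\mathbf C$-linear map $S$, defined on $\{g\in V:v(g)\ge N_0\}$, such that*
$$(1-\Phi)Sg=g,\qquad v(Sg)\ge v(g)-c.$$

*Proof.* – Since $1-\Phi$ divides $1-\Phi^r$, we may replace $\Phi$ by a power. So assume that either $q=1$ or $q$ is not a root of unity.

Let $y$ be a vector of a basis of $V$. There is a nontrivial relation $\sum_i\Phi^i(b_iy)=0$ with $b_i\in\hat K$. Put $L=\sum b_i\sigma^{-i}$. Multiplying the relation by $h\in\hat K$ gives
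$$L(h)\,y=\sum_i(1-\Phi^i)\big(b_i\,\sigma^{-i}(h)\,y\big).$$
It is therefore enough to find $\nu$ such that $L$ maps $z^m\hat{\mathcal O}$ bijectively onto $z^{m+\nu}\hat{\mathcal O}$ for all large $m$. This follows if $L(z^m)=\chi_mz^{m+\nu}+\cdots$ with $\chi_m\ne0$ for all large $m$.

If $q$ is not a root of unity, take $\nu=\min v(b_i)$. Then $\chi_m$ is the value at $q^{-m}$ of a fixed nonzero polynomial.

If $q=1$, write $\sigma^{-1}(z)=z(1+az^p+\cdots)$ with $a\ne0$, and $L=\sum b_i'(\sigma^{-1}-1)^i$. We have
$$(\sigma^{-1}-1)^iz^m=a^i\,m(m+p)\cdots(m+(i-1)p)\,z^{m+ip}+\cdots .$$
Take $\nu=\min(v(b'_i)+ip)$. Then $\chi_m$ is a sum of polynomials in $m$ of distinct degrees, hence a nonzero polynomial in $m$. □

*1.2.2 Proposition.* – *Suppose that $\sigma$ has infinite order, and let $A\in GL_n(\hat K)$. If $v(B)$ is large enough, then $A$ and $(I+B)A$ define isomorphic modules over $\hat K$. In particular, every formal class is represented by a matrix of Laurent polynomials.*

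*Proof.* – Apply the lemma to $M_n(\hat K)$ with the operator $\Theta X=A\sigma(X)A^{-1}$. For $v(B)$ large, $X\mapsto S(B+B\,\Theta X)$ is a $z$-adic contraction of $zM_n(\hat{\mathcal O})$. If $X$ is its fixed point, then $G=I+X$ satisfies $GA=(I+B)A\,\sigma(G)$. □

## 2. Convergent and divergent submodules

### 2.1 The graph transform

Let $\Psi$ be semilinear with respect to composition by a germ $\psi$. Suppose that its matrix has blocks $A_{11},A_{12},A_{21},A_{22}$, with $A_{11}$ invertible. Consider the transformation
$$T(X)=\big(A_{21}+A_{22}(X\circ\psi)\big)A_{11}^{-1}\big(I+A_{12}(X\circ\psi)A_{11}^{-1}\big)^{-1}.$$
Whenever it is defined, $\Psi$ sends the graph $\{(y,Xy)\}$ of $X$ onto the graph of $T(X)$. Subtracting the defining relations for $T(X)$ and $T(X')$ gives
$$T(X)-T(X')=\big(A_{22}-T(X')A_{12}\big)\big((X-X')\circ\psi\big)A_{11}^{-1}\big(I+A_{12}(X\circ\psi)A_{11}^{-1}\big)^{-1}. \tag{1}$$

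We shall work on a disc $D_R$ satisfying the condition

$$\psi,\ A_{11}^{-1},\ A_{12},\ A_{21},\ A_{22}\ \text{are holomorphic on }D_R,\ \text{and the four matrices have norm}\le\tfrac14. \tag{2}$$

For $z\in D_R$, the inequality $\|X(\psi(z))\|\le1$ then implies $\|T(X)(z)\|\le\frac12\cdot\frac14\cdot\frac{16}{15}<1$.

*2.1.1 Theorem.* – *Suppose that $\varphi$ is linearisable and $|q|\le1$. Then $\hat M^{\le\mu}$ converges for every module $M$ over $K$ and every $\mu$.*

*Proof.* – We may assume that $V_1=\hat M^{\le\mu}$ and $V_2=\hat M^{>\mu}$ are both nonzero. Choose a rational $\nu$ strictly between the slopes of $V_1$ and those of $V_2$. For a sufficiently divisible $r$, put
$$\Psi=z^{-r\nu}\Phi^r,\qquad\psi=\varphi^r.$$
Each $\hat M^{(\lambda)}$ has a lattice $\Lambda$ with $\Psi\Lambda=z^{r(\lambda-\nu)}\Lambda$. So in a suitable basis of $V_1\oplus V_2$, the matrix of $\Psi$ is $\mathrm{diag}(\hat A_1,\hat A_2)$ with $\hat A_1^{-1}\equiv0$ and $\hat A_2\equiv0\pmod z$.

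Since $M$ is dense in $\hat M$, we may approximate this basis to arbitrarily high order by a basis of $M$. In a close enough basis, the matrices $A_{11}^{-1},A_{12},A_{21},A_{22}$ have entries in $z\mathcal O$. Moreover, $V_1$ is the graph of a formal matrix $X\equiv0\pmod z$. As $V_1$ is stable, $X=T(X)$.

Choose $R$ satisfying (2). Define
$$X_0=0,\quad X_{m+1}=T(X_m),\qquad \Omega_0=\mathbf C,\quad\Omega_{m+1}=\{z\in D_R:\psi(z)\in\Omega_m\}.$$
By induction, $X_m$ is holomorphic of norm at most $1$ on $\Omega_m$. By (1), $X_m\equiv X\pmod{z^{m+1}}$. If $\Omega_m$ contains $D_{\rho_m}$, Cauchy's inequality gives
$$\|\text{coefficient of }z^m\text{ in }X\|\le\rho_m^{-m}. \tag{3}$$

So far we have not used the hypothesis on $\varphi$. It provides a neighbourhood of $0$ inside $D_R$ which $\psi$ maps into itself. This neighbourhood lies in every $\Omega_m$, so $\rho_m$ can be taken independent of $m$, and $X$ converges. □

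*2.1.2 Example.* – For $p\in\mathbf C$, let $E_p$ be the module
$$\Phi e_1=e_1,\qquad \Phi e_2=ze_2+\frac{1}{1-pz}\,e_1 .$$
Its slopes are $0$ and $1$. The formal line of slope $1$ is spanned by $e_2+xe_1$, where $x$ is the unique formal solution of
$$zx-\sigma(x)=\frac1{1-pz}. \tag{4}$$
Thus $E_p$ has a descending filtration if and only if $x$ converges. For $\varphi=qz$ and $p=0$, we find $x=-\sum_{m\ge0} q^{-m(m+1)/2}z^m$. This $q$-Euler series diverges when $|q|<1$.

### 2.2 Excursions of a non-linearisable germ

*In 2.2 and 2.3, $\varphi$ is not linearisable.* Let $\varphi$ be holomorphic and injective on $D_s$, and let $0<\delta<\varepsilon<s$. For $\ell\ge1$, let $W_\ell$ be the connected component of $0$ in the open set
$$U_\ell=\{z:\ \varphi^k(z)\in D_s\ \text{for }0\le k\le\ell,\quad z\in D_\delta,\quad\varphi^\ell(z)\in D_\delta\}.$$

An *excursion* is an orbit segment $z_k=\varphi^k(z_0)$, $0\le k\le\ell$, such that:

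- $z_0\in W_\ell$;
- the $z_k$ are pairwise distinct, and hence nonzero;
- $|z_i|>\varepsilon$ for some index $i$, which necessarily satisfies $0<i<\ell$.

*2.2.1 Proposition.* – *Excursions exist for all $0<\delta<\varepsilon<s$.*

*Proof.* – Suppose that there is none. Fix $\ell$ and write $W=W_\ell$.

Since $\varphi$ has infinite order, the points of $W$ at which two of the maps $\varphi^0,\dots,\varphi^\ell$ agree form a discrete set. Hence $|\varphi^k|\le\varepsilon$ on all of $W$, for $0\le k\le\ell$. These maps therefore extend continuously to $\overline W$, with values in $\overline{D_\varepsilon}\subset D_s$. A point of $\partial W$ does not belong to $U_\ell$, so
$$\max(|z|,|\varphi^\ell(z)|)=\delta\qquad(z\in\partial W). \tag{5}$$

Apply the maximum principle successively to $\varphi,\varphi^2,\dots,\varphi^\ell$. It shows that the interior of any Jordan curve in $W$ lies in $U_\ell$, and hence in $W$. So $W$ is simply connected.

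Let $h_0:D_1\to W$ be a conformal isomorphism fixing $0$, and put $h_1=\varphi^\ell\circ h_0$. Both maps are univalent. Because $|q|=1$, their derivatives at $0$ have the same modulus $\rho$. Koebe's growth theorem gives $|h_j(w)|\ge\rho|w|/4$. Hence the harmonic functions
$$u_j(w)=\log\frac{4|h_j(w)|}{\rho|w|}\qquad(j=0,1)$$
are nonnegative, and $u_j(0)=\log4$. By (5),
$$\liminf_{|w|\to1}\,(u_0+u_1)(w)\ge\log(4\delta/\rho).$$
The minimum principle gives $2\log4\ge\log(4\delta/\rho)$, that is, $\rho\ge\delta/4$.

By Koebe's one-quarter theorem, $W$ contains $D_{\delta/16}$. Thus $\varphi^\ell(D_{\delta/16})\subset D_\delta$ for every $\ell$. This makes $\varphi$ linearisable, a contradiction. □

*2.2.2 Transport along an excursion.* – The set $W_\ell\setminus\{0\}$ is connected, and $\varphi^k$ maps it into $D_s\setminus\{0\}$ for $k\le\ell$. So identities between germs can be continued to $z_0$.

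For instance, let $A,g$ be holomorphic on $D_s\setminus\{0\}$, and let $f$ be holomorphic on $D_\delta\setminus\{0\}$. Suppose that $f-A\sigma(f)=g$ near $0$. Iterating this equation $\ell$ times near $0$ and continuing to $z_0$ gives
$$f(z_0)-A^{(\ell)}(z_0)f(z_\ell)=\sum_{k<\ell}A^{(k)}(z_0)\,g(z_k), \tag{6}$$
where $A^{(k)}(z_0)=A(z_0)\cdots A(z_{k-1})$. Notice that $f$ need not be defined at the intermediate points.

*2.2.3 Interpolation.* – The polynomials
$$Q_j(z)=\Big(\frac z{z_i}\Big)^j\prod_{k\ne i}\frac{z-z_k}{z_i-z_k}$$
equal $1$ at $z_i$ and vanish at the other $z_k$. They are divisible by $z^j$. Since $|z_i|>\varepsilon$, they tend to $0$ uniformly on $\overline{D_\varepsilon}$ as $j\to\infty$.

### 2.3 Simple modules and extensions

Let $A\in GL_n(K)$. Choose $s$ as in 2.2, small enough that $A$ and $A^{-1}$ are holomorphic on $D_s\setminus\{0\}$. Fix $0<\varepsilon<s$ and $N\ge1$. Let $\mathcal B$ be the Banach space obtained by completing $z^NM_n(\mathbf C[z])$ for the supremum norm on $\overline{D_\varepsilon}$.

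*2.3.1 Theorem.* – *For all $B\in\mathcal B$ outside a meagre set, the module over $K$ with matrix $A_B=(I+B)A$ is simple.*

*Proof.* – Consider a submodule of rank $d$, with $0<d<n$. In the matrix of one of its bases, choose a $d\times d$ minor of least valuation. By Cramer's rule, after a permutation of the coordinates, the submodule is the graph of a matrix $X$ with entries in $\mathcal O$. Its stability reads
$$\begin{pmatrix}-X&I\end{pmatrix}A_B\begin{pmatrix}I\\ \sigma(X)\end{pmatrix}=0. \tag{7}$$

Fix $d$, the permutation, and an integer $m\ge1$. Let $Z$ be the set of $B$ for which (7) has a solution $X$ that is holomorphic of norm at most $m$ on $D_{1/m}$. By Montel's theorem, $Z$ is closed. Countably many such sets cover all the non-simple modules, so it suffices to show that $Z$ has empty interior.

Suppose that $Z$ contains an open ball $\mathcal U$. Take an excursion with $\delta<\min(\varepsilon,1/m)$, and choose a polynomial $B\in\mathcal U$. After multiplying $B$ by a scalar close to $1$, we may assume that every $I+B(z_k)$ is invertible.

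For any constant matrix $Y$, the polynomial $B'=B+Q_jY$ belongs to $\mathcal U$ when $j$ is large. We have $A_{B'}(z_k)=A_B(z_k)$ for $k\ne i$. The remaining factor $A_{B'}(z_i)$ does not depend on $j$, and takes any prescribed value for a suitable $Y$. We can therefore arrange that, in the permuted coordinates,
$$A_{B'}(z_0)\cdots A_{B'}(z_{\ell-1})=\begin{pmatrix}I&0\\C&I\end{pmatrix},\qquad\|C\|>2m.$$

Since $B'\in Z$, there is a corresponding solution $X$ of (7). Its graph is also stable under $\Phi^\ell$, so
$$\begin{pmatrix}-X&I\end{pmatrix}A_{B'}^{(\ell)}\begin{pmatrix}I\\ X\circ\varphi^\ell\end{pmatrix}=0$$
near $0$. As $B'$ is a polynomial, the left side is holomorphic on $W_\ell\setminus\{0\}$, and so it vanishes at $z_0$. This gives $C=X(z_0)-X(z_\ell)$. Hence $\|C\|\le2m$, a contradiction. □

*2.3.2 Corollary.* – *Every nonzero module over $\hat K$ is isomorphic to the completion of a simple module over $K$.*

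*Proof.* – By 1.2.2, represent the formal class by some $A\in GL_n(K)$, and take $N$ so large that all the $A_B$ lie in this class. Now apply 2.3.1 and Baire's theorem. □

*2.3.3 Theorem.* – *For all nonzero modules $P,P'$ over $K$, the $\mathbf C$-vector space $\mathrm{Ext}^1(P,P')$ has infinite dimension.*

*Proof.* – Writing extensions as block triangular matrices identifies this space with the cokernel of $1-\Phi$ on the module $\mathrm{Hom}_K(P,P')$. Let $A\in GL_n(K)$ be a matrix of that module. Suppose that
$$K^n=(1-\Phi)K^n+E$$
with $E$ finite-dimensional over $\mathbf C$, and give $E$ a norm. Shrink $s$ so that $A$, $A^{-1}$ and the elements of $E$ are holomorphic on $D_s\setminus\{0\}$, and take $\varepsilon<s$.

In the completion of $\mathbf C[z]^n$ for the supremum norm on $\overline{D_\varepsilon}$, let $Z_m$ be the set of elements
$$g=f-A\sigma(f)+e,$$
where $e\in E$ has norm at most $m$, and $z^mf$ is holomorphic of norm at most $m$ on $D_{1/m}$. These sets cover the space, and they are closed by Montel's theorem. So some $Z_m$ contains an open ball.

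Take an excursion with $\delta<\min(\varepsilon,1/m)$. By (6), applied to $g-e$, the sum $\sum_{k<\ell}A^{(k)}(z_0)g(z_k)$ stays bounded as $g$ ranges over the polynomials in this ball. But for any $y\in\mathbf C^n$ and large $j$, adding $Q_jy$ keeps $g$ in the ball and adds $A^{(i)}(z_0)y$ to the sum. Since $A^{(i)}(z_0)$ is invertible, this is a contradiction. □

Failure already occurs with rational coefficients. The use of polynomial dependence on a parameter in the next proof is borrowed from [PM2].

*2.3.4 Proposition.* – *For all $p\in\mathbf C$ outside a meagre set, the module $E_p$ of 2.1.2 has no descending slope filtration.*

*Proof.* – Let $x_j$ be the formal solution of $zx_j-\sigma(x_j)=z^j$. It has valuation $j$. The solution of (4) is
$$\sum_jp^jx_j=\sum_mc_m(p)z^m,\qquad\deg c_m\le m.$$

Suppose that it converges for a non-meagre set of $p$. Then one of the closed sets $\{p:|c_m(p)|\le C^{m+1}\text{ for all }m\}$, $C\in\mathbf N$, contains a disc. Because $\deg c_m\le m$, Cauchy's inequalities bound all the coefficients of $c_m$ by $C_1^{m+1}$, for some constant $C_1$. Hence
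$$|x_j(z)|\le2C_1(C_1|z|)^j\qquad\text{for }|z|\le1/(2C_1).$$

Take an excursion with $C_1\delta<\min(\varepsilon,1/2)$. Apply (6) with $f=x_j$, $A=z^{-1}$ and $g=z^{j-1}$. It gives
$$\sum_{k<\ell}\gamma_kz_k^j=O(\varepsilon^j)\qquad(j\to\infty),$$
where the $\gamma_k$ are nonzero and independent of $j$. The rational function $\sum_k\gamma_k/(1-z_kt)$ is then holomorphic for $|t|<1/\varepsilon$. But the $z_k$ are distinct, so it has a pole at $1/z_i$, which lies in that disc. □

## 3. The canonical filtration and the associated graded module

### 3.1 Existence of the filtration

*3.1.1 Theorem.* – *Let $\sigma:f\mapsto f\circ\varphi$ be any $\mathbf C$-automorphism of $\mathbf C(\{z\})$, and let $q=\varphi'(0)$.*

1. *Every module has a descending slope filtration if and only if $\varphi$ is linearisable and $|q|\ge1$.*
2. *Every module has an ascending slope filtration if and only if $\varphi$ is linearisable and $|q|\le1$.*
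3. *Every module is a direct sum of pure modules if and only if $\varphi$ is linearisable and $|q|=1$.*
4. *If $\varphi$ is not linearisable, every nonzero formal class contains a simple module.*

*The filtrations, and the decomposition by slopes, are unique when they exist.*

*Proof.* – Assertion 4 is 2.3.2. A simple module with two distinct slopes has neither filtration. So linearisability is necessary in 1, 2 and 3.

Now let $\varphi$ be linearisable. We may assume that $\varphi=qz$, since a change of coordinate preserves slopes. If $|q|\le1$, the ascending filtration exists by 2.1.1. If $|q|<1$, the module $E_0$ has no descending filtration, by 2.1.2. Passing to $(\sigma^{-1},\Phi^{-1})$ exchanges the two kinds of filtration and replaces $q$ by $q^{-1}$. This proves 1 and 2. Assertion 3 and uniqueness follow from 1.1.2. □

*3.1.2 Corollary.* – *In cases 1 and 2, passage to the associated graded module is an exact and faithful functor, compatible with tensor products. In case 3, it is isomorphic to the identity.*

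*Proof.* – The filtration is the trace on $M$ of the formal one, so morphisms respect it. By 1.1.1, the completion of $\mathrm{gr}\,M$ is naturally isomorphic to $\hat M$. Exactness, faithfulness, and the formula for the filtration of a tensor product can all be checked after extending scalars to $\hat K$. There they follow from 1.1. The last assertion follows from the uniqueness of the splitting. □

### 3.2 A finer decomposition for rotations

Let $\varphi=qz$ with $|q|=1$, and let $P$ be a pure module of slope $\mu$ over $K$. Choose $r$ and an $\mathcal O$-lattice $\Lambda$ such that $\Psi=z^{-r\mu}\Phi^r$ satisfies $\Psi\Lambda=\Lambda$. Let $\overline\Psi$ be the induced $\mathbf C$-linear automorphism of $\Lambda/z\Lambda$. Its eigenvalues play the role of the exponents.

*3.2.1 Proposition.* – *The module $P$ is a direct sum of submodules $P_\rho$, indexed by the moduli $\rho$ of the eigenvalues of $\overline\Psi$. The reduction of $\Lambda\cap P_\rho$ is the sum of the generalised eigenspaces for the eigenvalues of modulus $\rho$.*

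*Proof.* – Let $c>0$ be distinct from all these moduli. By induction, it suffices to separate the moduli greater than $c$ from those smaller than $c$. Lift a basis adapted to this separation to a basis of $\Lambda$, with the larger moduli first.

For large $k$, the blocks of $\Theta=(c^{-1}\Psi)^k$ satisfy (2) on some disc $D_R$, and $A_{12},A_{21}$ vanish at $0$. The disc is invariant under $\psi=\varphi^{rk}$. By (1), $T$ is a contraction of the closed unit ball of bounded holomorphic matrices on $D_R$ that vanish at $0$. The graph of its fixed point is a $\Theta$-stable subspace $P^+$.

Taking $k$ large enough for $\Theta^{-1}$ as well, we obtain a $\Theta$-stable subspace $P^-$ in the same way. The two subspaces have the required reductions, so they are complementary.

It remains to prove that they are $\Phi$-stable. In a basis of $\Lambda$ adapted to $P^+\oplus P^-$, the matrix of $\Theta$ is block diagonal. Near $0$, its second block and the inverse of its first block have norm at most $1/2$. Hence $P^-$ consists of the $x$ such that $\Theta^mx\to0$ uniformly on every sufficiently small circle centred at $0$, as $m\to+\infty$. The subspace $P^+$ has the same description with $m\to-\infty$.

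Finally, $\Phi$ is bounded on each such circle and commutes with $\Theta$ up to a constant of modulus $1$. It therefore preserves both subspaces. □

*3.2.2 Remark.* – Exponents of equal modulus cannot be separated in general. Let $q$ not be a root of unity. The $\lambda$ on the unit circle such that $|1-\lambda q^m|<1/m!$ for infinitely many $m$ form a dense $G_\delta$. Choose one outside $q^{\mathbf Z}$. The module
$$\Phi e_1=e_1+\frac z{1-z}e_2,\qquad\Phi e_2=\lambda e_2$$
is formally the sum of two non-isomorphic modules of rank one. One of them is spanned by $e_1+xe_2$, where $x=\sum_{m\ge1}z^m/(1-\lambda q^m)$, and this series diverges.

### 3.3 The base field $\mathcal M(\mathbf C)$

Let $\varphi=qz$, and define slopes by completion at $0$. Let $J$ be the $n\times n$ matrix with $Je_j=e_{j+1}$ for $j<n$ and $Je_n=ze_1$. The obstruction in the next proof is an elementary case of the integrality of the acceleration for dominated cocycles (compare [AJS]).

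*3.3.1 Theorem.* – *Let $|q|=1$, and let $A$ be an $n\times n$ matrix of Laurent polynomials. For all large $N$, the matrix $A'=A+z^NJ$ defines a simple module over $\mathcal M(\mathbf C)$.*

*Proof.* – For $t>0$, define the Hermitian norm
$$\|y\|_t^2=\sum_jt^{2(j-1)/n}|y_j|^2.$$
When $|z|=t$, the matrix $J(z)$ is $t^{1/n}$ times an isometry for this norm. Thus, if $N$ is large enough,
$$A'(z)=t^{N+1/n}\,(\text{isometry}+o(1))\qquad(t=|z|\to\infty).$$
In particular, $A'(z)$ is invertible for large $|z|$.

Consider a submodule of rank $d>0$. By Weierstrass' theorem, its $d$-th exterior power is spanned by a vector $Y$ of entire functions without common zeros. Then
$$(\wedge^dA')(z)\,Y(qz)=a(z)Y(z),$$
where $a\in\mathcal M(\mathbf C)$ has neither zeros nor poles for large $|z|$. Taking norms on $|z|=t$ gives
$$\log|a(z)|=d(N+1/n)\log t+\log\|Y(qz)\|_t-\log\|Y(z)\|_t+O(1).$$

Average over the circle. Since $|q|=1$, the two terms involving $Y$ cancel. By Jensen's formula, the mean of $\log|a|$ is $b\log t+O(1)$ with $b\in\mathbf Z$. Hence $d/n$ is an integer, and $d=n$. □

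*3.3.2 Corollary.* – *Every $q$-difference module over $\mathcal M(\mathbf C)$ has a descending slope filtration if and only if $|q|>1$. If $|q|=1$ and $q$ is not a root of unity, every nonzero formal class contains a module with rational coefficients that is simple over $\mathcal M(\mathbf C)$.*

*Proof.* – The second assertion follows from 1.2.2 and 3.3.1. For the first, the case $|q|>1$ is [S, 3.1.6], and $E_0$ is a counterexample when $|q|<1$.

When $|q|=1$, apply 3.3.1 to $A=\mathrm{diag}(1,z)$. The matrix $A'$ has entries in $\mathcal O$, and its value at $0$ is a nonzero projection. So its least slope is $0$. Since $v(\det A')=1$, its other slope is $1$. A simple module with these two slopes has no slope filtration. □

### 3.4 Applications to classification

*3.4.1 Extensions between different slopes.* – For $|q|\ne1$, the analytic classes with a prescribed graded module form a finite-dimensional affine space [RSZ].

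For a rotation, this space is a point. Indeed, by 3.1.1, both $\mathrm{Hom}$ and $\mathrm{Ext}^1$ vanish between pure modules of different slopes. The analytic classification thus reduces, for every $q$ of modulus $1$, to that of pure modules. By 3.2.1, it reduces further to pure modules whose exponents have a single modulus. The splitting by slopes in [DV] therefore needs neither of the arithmetic assumptions made there.

For a non-linearisable germ, the extensions between any two pure modules form an infinite-dimensional space, by 2.3.3.

*3.4.2 The role of arithmetic.* – Let $q=e^{2\pi\mathrm i\alpha}$ with $\alpha$ irrational, and let $q_k$ be the denominators of the convergents of $\alpha$. The theorems of Brjuno and Yoccoz [Y] state that all germs of multiplier $q$ are linearisable if $\sum_k(\log q_{k+1})/q_k<\infty$, and that $qz+z^2$ is not linearisable otherwise.

Theorem 3.1.1 therefore shows that the following are equivalent:

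- the slope filtration theorem holds for every automorphism of multiplier $q$;
- it holds for $\varphi(z)=qz+z^2$;
- $\sum_k(\log q_{k+1})/q_k<\infty$.

For the linear germ $\varphi(z)=qz$, it holds whatever $\alpha$ may be.

## Appendix. The formal decomposition

We give the classical proof of 1.1.1. The first step adapts [S, 3.1.10].

*A.1 Growth of a vector.* – Let $x\ne0$, and let
$$\Phi^tx=a_1\Phi^{t-1}x+\cdots+a_tx$$
be the shortest such relation. Put $\mu(x)=\min_i v(a_i)/i$. Adjoin a root of $z$ so that $z^{\mu(x)}$ is defined, extend $\sigma$, and put $\Psi_0=z^{-\mu(x)}\Phi$.

The corresponding relation for $\Psi_0$ has integral coefficients, at least one of which is a unit. So $x,\Psi_0x,\dots,\Psi_0^{t-1}x$ span a $\Psi_0$-stable lattice in the subspace that they generate. The reduction of $\Psi_0$ is a non-nilpotent linear map with cyclic vector $\bar x$. No power of it kills $\bar x$. Hence
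$$v(\Phi^kx)=k\mu(x)+O(1)\qquad(k\ge0).$$

*A.2 Fitting decomposition.* – Let $\nu=d/r$ be the least value of $\mu(x)$ on a basis of $V\ne0$, and put $\Psi=z^{-d}\Phi^r$. By A.1, the vectors $\Psi^kx$, for $k\ge0$ and $x$ in this basis, span a $\Psi$-stable lattice $\Lambda$. Also by A.1, $\Psi$ is not topologically nilpotent on $\Lambda$.

Apply Fitting's lemma to each finite-dimensional $\mathbf C$-space $\Lambda/z^m\Lambda$. The two summands are $\hat{\mathcal O}$-submodules, and they are compatible as $m$ varies. In the limit,
$$\Lambda=\Lambda_1\oplus\Lambda_2,$$
where $\Psi$ is bijective on $\Lambda_1\ne0$ and topologically nilpotent on $\Lambda_2$. Their spans are
$$V_1=\{x:\ v(\Phi^{-k}x)+k\nu\ \text{is bounded below for }k\ge0\},$$
$$V_2=\{x:\ v(\Phi^kx)-k\nu\to+\infty\ \text{as }k\to+\infty\}.$$
Both are therefore $\Phi$-stable. The module $V_1$ is pure of slope $\nu$. By induction on the rank, $V_2$ is a direct sum of pure modules of distinct slopes, and these slopes are greater than $\nu$. □
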